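\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\mathcal L}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

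\title[The absolute value controls all Lipschitz functions]{The absolute value controls all Lipschitz functions of operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix spectral measures on Banach spaces $X$ and $Y$ and a Banach ideal $\Ic$ in $\La(X,Y)$. Let $L(f)$ be the best constant in
\[
\|f(B)S-Sf(A)\|_{\Ic}\le L(f)\,\|BS-SA\|_{\Ic}
\]
for the associated scalar type operators with real spectrum. We prove that $L(f)\le L(|\cdot|)^2\|f\|_{\Lip}$ for every real Lipschitz function $f$, with no assumption on $X$, $Y$ or $\Ic$, and that the exponent $2$ is optimal. The constant $L(|\cdot|)$ is exactly the norm of triangular truncation. Up to an absolute constant, the bound extends to complex spectrum.

As applications we characterize the Lorentz spaces $d(w,1)$ on which all Lipschitz functions are commutator Lipschitz in the operator norm, and the pairs $(r,s)$ for which this holds in the ideal of $2$-summing operators from $\ell_r$ to $\ell_s$.
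\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces, let $A\in\La(X)$ and $B\in\La(Y)$ be scalar type operators, and let $\Ic$ be a Banach ideal in $\La(X,Y)$. We ask when every Lipschitz function $f$ satisfies the commutator estimate
\begin{equation}\label{comm}
\|f(B)S-Sf(A)\|_{\Ic}\le \mathrm{const}\,\|BS-SA\|_{\Ic}.
\end{equation}
For $X=Y$ and $S$ the identity, this is the Lipschitz estimate
\begin{equation}\label{lip}
\|f(B)-f(A)\|_{\Ic}\le \mathrm{const}\,\|B-A\|_{\Ic}.
\end{equation}

For self-adjoint operators on a Hilbert space the answer depends on the ideal. In the operator norm, \eqref{lip} holds for $f$ in the Besov class $\dot B^1_{\infty,1}$, but it fails for $f(t)=|t|$ \cite{Kato} and forces $f$ to be differentiable everywhere \cite{JW}; see the survey \cite{AP}. In the Schatten classes $\mathcal S_p$, $1<p<\infty$, Davies \cite{Davies} proved \eqref{lip} for the absolute value. This case was tied to triangular truncation on general ideals in \cite{Kosaki,DDPS}. The case of an arbitrary Lipschitz function, a question going back to Krein, was settled more than twenty years after \cite{Davies} by Potapov and Sukochev \cite{PS}. Their theorem was extended to normal operators in \cite{KPSS}, the order of the constant was found in \cite{CMPS}, and the weak type endpoint in \cite{CPSZ}. For other ideals on Hilbert space see \cite{STZ,MSZ}. The proofs for general $f$ rest on the UMD property of $\mathcal S_p$ or on noncommutative Calder\'on--Zygmund theory.

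These tools are not available for general ideals between Banach spaces. Building on \cite{PWS}, Rozendaal, Sukochev and Tomskova \cite{RST} proved \eqref{comm} for Besov functions on a large class of spaces and ideals. For diagonalizable operators they reduced the absolute value to triangular truncation. This gave \eqref{comm} for $f(t)=|t|$ in the operator norm from $\ell_p$ to $\ell_q$ with $p<q$, and on $\ell_1$ and $c_0$. Arbitrary Lipschitz functions were treated there for the $p$-summing operators from $\ell_{p^*}$ to $\ell_p$, where every bounded matrix is a Schur multiplier. They asked on which other ideals, in particular of $(p,q)$-summing operators, triangular truncation is bounded.

We show that the absolute value always decides the question. Fix spectral measures $E$ on $X$ and $F$ on $Y$. Let $L(f)$ be the best constant in \eqref{comm} when $S\in\Ic$ and $A$, $B$ are integrals of bounded real functions with respect to $E$, $F$. For spaces with unconditional bases, one may think of all real diagonal operators. Our main result (Theorem \ref{main}) is that
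\begin{equation}\label{mainineq}
L(f)\le L(|\cdot|)^2\,\|f\|_{\Lip}
\end{equation}
for every real Lipschitz function $f$, and that $L(|\cdot|)$ equals the norm $\tau$ of triangular truncation in its $\pm1$ form. No separability, approximation or geometric property is assumed. The exponent $2$ cannot be lowered (Theorem \ref{sharp}). Up to an absolute constant, \eqref{mainineq} also holds for operators with complex spectrum and Lipschitz functions on $\C$ (Theorem \ref{complex}).

A dichotomy follows (Corollary \ref{dichotomy}): either all Lipschitz functions satisfy \eqref{comm}, or only everywhere differentiable ones can. On Hilbert space, \eqref{mainineq} shows that the theorem of Potapov and Sukochev is a formal consequence of that of Davies.

The proof is combinatorial. The matrix of divided differences of a $1$-Lipschitz function is an exact average of sign patterns on random binary trees, and each such pattern is a product of two triangular patterns. The trees are the randomized search trees of \cite{SA}. The factorization is a matrix form of Bourgain's argument \cite{Bourgain} bounding the UMD constant by the square of the norm of the Hilbert transform. Lorist and van Neerven \cite{LvN} recently showed that Bourgain's square is needed, and Theorem \ref{sharp} is the counterpart of their result. On Schatten classes, a link between Lipschitz estimates and martingale transforms already appears in \cite{CMPS}.

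We then decide the question in two concrete families. In the operator norm on the Lorentz sequence space $d(w,1)$, all Lipschitz functions satisfy \eqref{comm} for diagonalizable operators if and only if
\[
\sup_n \frac{n\,(w_1+\dots+w_n)}{w_1+\dots+w_{n^2}}<\infty
\]
(Theorem \ref{lorentz}). So the phenomenon found in \cite{RST} on $\ell_1$ and $c_0$ occurs on other spaces with a symmetric basis. For the $2$-summing operators from $\ell_r$ to $\ell_s$, it occurs if and only if $r,s\le2$ or $r,s>2$ (Theorem \ref{summing}). This answers the question of \cite{RST} for $p=q=2$. For other $(p,q)$ we obtain only the sufficient condition $r^*<q\le p<s$.

\section{Notation and terminology}

Banach spaces are complex and nonzero, $\La(X,Y)$ is the space of bounded operators, and SOT is the strong operator topology. The conjugate exponent of $p$ is $p^*$, and $\ell_\infty$ is to be read as $c_0$. The letters $C,c$ denote positive constants, which are absolute unless stated otherwise. The Lipschitz constant of $f$ is $\|f\|_{\Lip}$, and
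\[
\ph_f(\lambda,\mu):=\frac{f(\mu)-f(\lambda)}{\mu-\lambda}\qquad(\lambda\ne\mu).
\]

For $\xi,u\in\C$ let $\gamma_\xi(u):=\exp(i\operatorname{Re}\bar\xi u)$. We normalize the Fourier transform so that $\psi=\int_\C\hat\psi(\xi)\gamma_\xi\ud\xi$ for $\psi\in C_c^\infty(\C)$.

The cube $\{-1,1\}^n$ carries the uniform probability. On it, $\E_k$ is the conditional expectation given the first $k$ coordinates, and $D_k:=\E_k-\E_{k-1}$.

\section{Preliminaries}

\subsection{Scalar type operators and ideals}

Throughout, $E$ and $F$ are spectral measures on $X$ and $Y$, defined on the Borel subsets of $\C$. Let $\nu(E):=\sup_\sigma\|E(\sigma)\|$. We use the following facts from \cite{DS}. The map $g\mapsto g(E):=\int g\ud E$ is a unital homomorphism on the bounded Borel functions, with $\|g(E)\|\le4\nu(E)\|g\|_\infty$. Each $g(E)$ is a scalar type operator, and $f(g(E))=(f\circ g)(E)$. We write $\Ac(E)$ for the set of all $g(E)$, and $\Ac_\R(E)$ for those with $g$ real. Every scalar type operator lies in $\Ac(E)$ for its own spectral measure $E$.

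A \emph{Banach ideal} $\Ic$ is a Banach space continuously embedded in $\La(X,Y)$ with two properties. First, $\|RST\|_\Ic\le\|R\|\|S\|_\Ic\|T\|$ for $R\in\La(Y)$, $S\in\Ic$ and $T\in\La(X)$. Second, $\Ic$ contains the rank one operators, with their operator norm. Until Section \ref{sec:sym} we use only that $\Ic\neq0$ and that the first property holds for $R\in\Ac(F)$ and $T\in\Ac(E)$.

\begin{definition}
For continuous $f:\R\to\C$, let $L(f)\in[0,\infty]$ be the best constant in \eqref{comm} for $A\in\Ac_\R(E)$, $B\in\Ac_\R(F)$ and $S\in\Ic$. For continuous $f:\C\to\C$, define $L_\C(f)$ in the same way with $A\in\Ac(E)$ and $B\in\Ac(F)$.
\end{definition}

\subsection{Schur multipliers}

A \emph{block system} consists of projections $P_j=E(\sigma_j)$, $j\in J$, and $Q_k=F(\sigma'_k)$, $k\in K$, where $\{\sigma_j\}$ and $\{\sigma_k'\}$ are finite Borel partitions of $\C$. The index sets $J$ and $K$ are taken disjoint. A matrix $M=\{m_{jk}\}$ acts on $\Ic$ by
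\[
M\ast S:=\sum_{j\in J,\,k\in K}m_{jk}Q_kSP_j,
\]
and $\|M\|$ is the norm of this map. The constant matrix $1$ acts as the identity. Products of such matrices are taken entrywise, so that $\|MM'\|\le\|M\|\|M'\|$. Also, $\|M\|$ is a continuous convex function of the entries.

Two classes of matrices will be used. For a linear order $\prec$ on $J\cup K$, the \emph{triangular matrix} $\Delta^\prec$ has entries $1$ if $j\prec k$ and $-1$ if $k\prec j$. Thus $\frac12(1\pm\Delta^\prec)$ are the triangular truncations.

Next take a rooted binary tree whose set of leaves is $J\cup K$, with a sign $\eps(v)=\pm1$ at each inner vertex $v$. The associated \emph{tree matrix} has entries $\eps(j\wedge k)$, where $j\wedge k$ is the last common ancestor of $j$ and $k$.

Taking suprema over all block systems, we put
\[
\tau:=\sup\|\Delta^\prec\|,\qquad \beta:=\sup\{\|M\|: M\text{ is a tree matrix}\}.
\]
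Both constants lie in $[1,\infty]$.

\begin{lemma}\label{discrete}
$L(f)$ is the supremum of $\|\{\ph_f(\lambda_j,\mu_k)\}\|$ over all block systems and all pairwise distinct real numbers $\lambda_j,\mu_k$. The same holds for $L_\C(f)$ with complex numbers.
\end{lemma}

\begin{proof}
Let $A=\sum\lambda_jP_j$ and $B=\sum\mu_kQ_k$. The maps $S\mapsto BS-SA$ and $S\mapsto f(B)S-Sf(A)$ are given by the matrices $\{\mu_k-\lambda_j\}$ and $\{f(\mu_k)-f(\lambda_j)\}$. The first map is invertible, so the best constant for this pair is $\|\{\ph_f(\lambda_j,\mu_k)\}\|$. For a general pair $g(E),h(F)$, approximate $g$ and $h$ uniformly by simple functions with pairwise distinct values. Both sides of \eqref{comm} converge, because $S\in\Ic$ and $f$ is continuous.
\end{proof}

\subsection{Operators outside the ideal}

To pass from \eqref{comm} to \eqref{lip} one has to allow $S\notin\Ic$.

\begin{proposition}\label{outside}
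Suppose that the unit ball of $\Ic$ is norm closed in $\La(X,Y)$. Let $A\in\Ac(E)$ and $B\in\Ac(F)$, and let $f:\C\to\C$ be continuous. If \eqref{comm} holds with constant $L$ for all $S\in\Ic$, then it holds with constant $C\nu(E)\nu(F)L$ for all $S\in\La(X,Y)$ such that $BS-SA\in\Ic$.
\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty(\C)$ put $T_\psi S:=\int\hat\psi(\xi)\gamma_\xi(B)S\gamma_{-\xi}(A)\ud\xi$. The integrand is continuous, and $T_\psi$ has norm at most $16\nu(E)\nu(F)\|\hat\psi\|_1$ on $\La(X,Y)$ and on $\Ic$. If $A$ and $B$ come from simple functions, then $T_\psi$ is given by the matrix $\{\psi(\mu_k-\lambda_j)\}$. Write $u$ for the identity function on $\C$. By approximation we get in general
\[
T_{u\psi}S=B\,T_\psi S-(T_\psi S)A=T_\psi(BS-SA),\qquad T_{\bar u\psi}S=\bar B\,T_\psi S-(T_\psi S)\bar A,
\]
and $T_\chi S=S$ if $\chi=1$ on a sufficiently large disc.

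Fix $\eta\in C^\infty_c(\C)$ equal to $1$ near $0$. Put $\eta_\delta:=\eta(\cdot/\delta)$, $R_\delta:=T_{\eta_\delta}S$ and $Z:=BS-SA$. Then $S_\delta:=S-R_\delta=T_{(\chi-\eta_\delta)/u}Z$ belongs to $\Ic$, and $BS_\delta-S_\delta A=Z-T_{\eta_\delta}Z$. Since $\|\hat\eta_\delta\|_1$ does not depend on $\delta$,
\[
\|f(B)S_\delta-S_\delta f(A)\|_\Ic\le C\nu(E)\nu(F)L\|Z\|_\Ic .
\]
It remains to show that $f(B)R_\delta-R_\delta f(A)\to0$ in $\La(X,Y)$ as $\delta\to0$. For $f=u$ and $f=\bar u$ the norm is $O(\delta)$, by the identities above. As the $R_\delta$ are uniformly bounded, the functions $f$ with this property form a unital algebra which is closed under locally uniform convergence. Hence it contains all continuous functions.
\end{proof}

\section{Lipschitz functions on the real line}

\subsection{The absolute value function}

The first lemma follows an argument of Johnson and Williams \cite{JW}; see also \cite{MSZ}.

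\begin{lemma}\label{nondiff}
Suppose that the difference quotients of $f$ at some point of $\R$ have two distinct cluster values $a,b\in\C$. Then $|a-b|\,\tau\le 2L(f)+|a+b|$.
\end{lemma}

\begin{proof}
We may assume that the point is $0$ and that $f(0)=0$. Fix a block system, an order $\prec$ and $\delta\in(0,1)$. Run through $J\cup K$ in the order $\prec$ and choose nonzero numbers $\lambda_j,\mu_k$, each smaller in modulus than $\delta$ times the preceding one, such that
\[
|f(\lambda_j)/\lambda_j-a|<\delta,\qquad |f(\mu_k)/\mu_k-b|<\delta.
\]
As $\delta\to0$, $\ph_f(\lambda_j,\mu_k)$ tends to $a$ if $j\prec k$, and to $b$ otherwise. By Lemma \ref{discrete}, $\|\frac{a+b}2+\frac{a-b}2\Delta^\prec\|\le L(f)$.
\end{proof}

\begin{proposition}\label{abs}
$L(|\cdot|)=\tau$.
\end{proposition}

\begin{proof}
Lemma \ref{nondiff} with $a=1$ and $b=-1$ gives $\tau\le L(|\cdot|)$. Conversely, for pairwise distinct $\lambda_j,\mu_k$,
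\[
\ph_{|\cdot|}(\lambda_j,\mu_k)=\int_0^1\sgn\big(\theta\mu_k-(\theta-1)\lambda_j\big)\ud\theta .
\]
For all but finitely many $\theta$ the numbers $(\theta-1)\lambda_j$ and $\theta\mu_k$ are pairwise distinct. The integrand is then the triangular matrix of the order which they induce on $J\cup K$. Now apply Lemma \ref{discrete}.
\end{proof}

\subsection{General Lipschitz functions}

The next lemma is the key step.

\begin{lemma}\label{average}
Let $f:\R\to\R$ satisfy $\|f\|_{\Lip}\le1$, and let $\lambda_j,\mu_k$ be pairwise distinct real numbers. Then $\{\ph_f(\lambda_j,\mu_k)\}$ is a convex combination of tree matrices.
\end{lemma}

\begin{proof}
List the numbers as $t_1<\dots<t_n$. For $1\le i<n$ put $l_i:=t_{i+1}-t_i$ and $c_i:=\ph_f(t_i,t_{i+1})\in[-1,1]$. Choose independent random variables $\omega_i$ and $\eps_i$, where $\omega_i$ is exponential with rate $l_i$ and $\eps_i$ is a sign with mean $c_i$.

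Cut $\{t_1,\dots,t_n\}$ in two at the gap $(t_i,t_{i+1})$ with the smallest $\omega_i$. Repeat this within each part until only single points remain. The result is a binary tree whose inner vertices are the gaps, and we give the $i$-th gap the sign $\eps_i$.

For $a<b$, the last common ancestor of $t_a$ and $t_b$ is the gap with the smallest $\omega_i$ among $a\le i<b$. This is the $i$-th gap with probability $l_i/(t_b-t_a)$. Therefore
\[
\E\,\eps(t_a\wedge t_b)=\sum_{i=a}^{b-1}\frac{l_ic_i}{t_b-t_a}=\frac{f(t_b)-f(t_a)}{t_b-t_a}.\qedhere
\]
\end{proof}

\begin{lemma}\label{product}
Every tree matrix is a product of two triangular matrices.
\end{lemma}

\begin{proof}
Draw the tree in the plane and let $\prec$ be the order of the leaves from left to right. Interchange the two subtrees at every vertex with sign $-1$, and let $\prec'$ be the new order of the leaves. The two orders agree on $\{j,k\}$ exactly when $\eps(j\wedge k)=1$. So the tree matrix is $\Delta^\prec\Delta^{\prec'}$.
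\end{proof}

\begin{theorem}\label{main}
For all Banach spaces $X,Y$, spectral measures $E,F$ and Banach ideals $\Ic$,
\[
L(|\cdot|)=\tau\le\beta\le\tau^2,\qquad \sup\{L(f)\mid f:\R\to\R,\ \|f\|_{\Lip}\le1\}=\beta .
\]
In particular, $L(f)\le L(|\cdot|)^2\|f\|_{\Lip}$ for every Lipschitz function $f:\R\to\R$.
\end{theorem}

\begin{proof}
Lemmas \ref{discrete} and \ref{average} show that the supremum is at most $\beta$. Hence $\tau=L(|\cdot|)\le\beta$ by Proposition \ref{abs}. Lemma \ref{product} gives $\beta\le\tau^2$.

For the remaining inequality, fix a tree matrix and a small $\delta>0$. Suppose that the path from the root to a leaf passes through the inner vertices $v_1,\dots,v_d$ and turns in direction $\omega_i\in\{0,1\}$ at $v_i$. To this leaf assign
\[
t:=\sum_{i=1}^d\omega_i\delta^i,\qquad f(t):=\sum_{i=1}^d\eps(v_i)\omega_i\delta^i .
\]
For two leaves whose paths part at $v$, the divided difference is $\eps(v)+O(\delta)$. Extend $f$ to $\R$ with Lipschitz constant $1+O(\delta)$, apply Lemma \ref{discrete}, and let $\delta\to0$.
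\end{proof}

\begin{corollary}\label{dichotomy}
If $\tau<\infty$, then $L(f)<\infty$ exactly when $f$ is Lipschitz. If $\tau=\infty$, then every $f$ with $L(f)<\infty$ is differentiable at every point.
\end{corollary}

\begin{proof}
Taking for $A$ and $B$ multiples of the identity shows that $\|f\|_{\Lip}\le L(f)$. For the first claim apply Theorem \ref{main} to the real and imaginary parts of $f$. For the second apply Lemma \ref{nondiff}.
\end{proof}

\begin{remark}
For orthogonal spectral measures and $\Ic=\mathcal S_p$, $1<p<\infty$, Macaev's theorem \cite{GK} gives $\tau\le Cpp^*$. So Theorem \ref{main} and Proposition \ref{outside} prove the theorem of \cite{PS} for bounded self-adjoint operators. The constant obtained is of order $(pp^*)^2$, whereas the optimal order is $pp^*$ \cite{CMPS}.
\end{remark}

\section{Lipschitz functions on the complex plane}

\begin{theorem}\label{complex}
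There is an absolute constant $C$ such that, for all $X,Y,E,F,\Ic$ and every Lipschitz function $f:\C\to\C$,
\[
L_\C(f)\le C\tau^2\|f\|_{\Lip}.
\]
\end{theorem}

We average over random dyadic grids, as is done for singular integrals in \cite{Petermichl}. Fix a block system and pairwise distinct $\lambda_j,\mu_k\in\C$, and identify $J$ and $K$ with the sets of these points.

A \emph{grid} $\{\Dc_n\}_{n\in\Z}$ is a rotated and translated copy of the standard system of half-open dyadic squares, the squares in $\Dc_n$ having side $2^{-n}$. Write $\lambda\sim_n\mu$ if $\lambda$ and $\mu$ lie in the same square of $\Dc_n$. Let $\chi_n(\lambda,\mu)$ be $1$ if $\lambda\sim_n\mu$ and $\lambda\not\sim_{n+1}\mu$, and $0$ otherwise.

\begin{lemma}\label{shift}
Fix a grid and a finite set $N\subset\Z$. For $n\in N$ let $a_n,b_n:\C\to\C$ be bounded by $1$, and put
\[
M(\lambda,\mu):=\sum_{n\in N}\chi_n(\lambda,\mu)a_n(\lambda)b_n(\mu)\qquad(\lambda\in J,\ \mu\in K).
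\]
\begin{enumerate}
\item If $d\ge1$ and $a_n,b_n$ are constant on the squares of $\Dc_{n+d}$, then $\|M\|\le64d\tau^2$.
\item If $a_n,b_n$ are $2^n$-Lipschitz on each square of $\Dc_n$, then $\|M\|\le C\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We make three reductions. At the cost of a factor $d$, the elements of $N$ are congruent modulo $d$. At the cost of a factor $16$, the $a_n$ and $b_n$ are indicator functions: split each into four nonnegative parts and use $a=\int_0^1\one_{\{a>s\}}\ud s$. Finally, colour the squares of each $\Dc_{n+1}$ red or blue, independently and with equal probabilities. Then $\chi_n(\lambda,\mu)$ is $4$ times the probability that $\lambda\sim_n\mu$, $\lambda$ is red and $\mu$ is blue. So at the cost of a factor $4$ we may assume that
\[
M(\lambda,\mu)=\sum_{n\in N}\one_{\{\lambda\sim_n\mu\}}\one_{U_n}(\lambda)\one_{V_n}(\mu),
\]
where $U_n$ and $V_n$ are disjoint and each is a union of squares of $\Dc_{n+d}$.

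Let $q_n(z)$ be the square of $\Dc_n$ containing $z$. Let $l_n(z)$ be $1$ on $U_n$, $2$ on $V_n$, and $3$ elsewhere. Fix arbitrary linear orders on each $\Dc_n$ and on $J\cup K$. With $N=\{n_1<\dots<n_m\}$, let $\prec$ be the lexicographic order of the strings
\[
\big(q_{n_1}(z),l_{n_1}(z),\dots,q_{n_m}(z),l_{n_m}(z),z\big)\qquad(z\in J\cup K).
\]
Define $\prec'$ in the same way, with the labels $1$ and $2$ interchanged.

We have $\lambda\prec\mu$ and $\mu\prec'\lambda$ exactly when the strings first differ at a label, with $l_n(\lambda)=1$ and $l_n(\mu)=2$. Since $q_n(z)$ determines all earlier entries of the string, this happens exactly when $\lambda\sim_n\mu$, $\lambda\in U_n$ and $\mu\in V_n$ for some $n$. Such an $n$ is unique. Hence $M=\frac14(1+\Delta^\prec)(1-\Delta^{\prec'})$ and $\|M\|\le\tau^2$.

(2) Approximating $a_n$ by its values at the centres of the squares of $\Dc_{n+d}$ gives $a_n=\sum_{d\ge1}a_{n,d}$, where $a_{n,d}$ is constant on these squares and $|a_{n,d}|\le2^{1-d}$. Do the same for $b_n$. By (1), $\|M\|\le C\tau^2\sum_{d,d'\ge1}2^{-d-d'}\max(d,d')$.
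\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Let $\|f\|_{\Lip}\le1$. Choose a smooth function $\rho$ supported in $\{\frac18\le|u|\le\frac12\}$ with $\sum_n\rho(2^nu)=1$ for $u\ne0$. Let $N$ be the finite set of $n$ for which $\rho(2^n(\mu-\lambda))\ne0$ for some $(\lambda,\mu)\in J\times K$.

Translate the standard grid by a uniformly distributed vector in $[0,2^{-\min N})^2$, and then rotate it by a uniformly distributed angle. Let $n\in N$, and suppose that $u:=2^n(\mu-\lambda)$ satisfies $|u|\le\frac12$. Let $u_1,u_2$ be the absolute values of the coordinates of $u$ in the rotated frame. Given the angle, the mean of $\chi_n(\lambda,\mu)$ is
\[
(1-u_1)(1-u_2)-(1-2u_1)(1-2u_2)=u_1+u_2-3u_1u_2 .
\]
Averaging over the angle gives $\E\chi_n(\lambda,\mu)=\theta(u):=(4|u|-3|u|^2)/\pi$. The function $\kappa(u):=\rho(u)/(u\theta(u))$ lies in $C_c^\infty(\C)$, and
\begin{equation}\label{rep}
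\ph_f(\lambda,\mu)=\E\sum_{n\in N}\chi_n(\lambda,\mu)\,2^n\big(f(\mu)-f(\lambda)\big)\,\kappa\big(2^n(\mu-\lambda)\big).
\end{equation}

Now fix the grid. Put $g_n(z):=2^n(f(z)-f(z_n))$, where $z_n$ is the centre of the square of $\Dc_n$ containing $z$. Then $|g_n|\le1$, and $g_n$ is $2^n$-Lipschitz on each square of $\Dc_n$. The sum in \eqref{rep} equals
\[
\int_\C\hat\kappa(\xi)\sum_{n\in N}\chi_n(\lambda,\mu)\big(g_n(\mu)-g_n(\lambda)\big)\gamma_\xi(2^n\mu)\gamma_{-\xi}(2^n\lambda)\ud\xi .
\]
By Lemma \ref{shift}(2), its norm is at most $C\tau^2\int|\hat\kappa(\xi)|(1+|\xi|)^2\ud\xi$. Average over the grids and apply Lemma \ref{discrete}.
\end{proof}

\section{Spaces with a symmetric basis}\label{sec:sym}

\subsection{Diagonalizable operators}

From now on $X$ and $Y$ have $1$-symmetric bases. This means that permutations of the basis vectors, and their multiplication by unimodular scalars, are isometries. Let $\Pp_j$ and $\Qq_k$ be the coordinate projections. We take $E(\sigma):=\sum_{j\in\sigma\cap\N}\Pp_j$ and $F(\sigma):=\sum_{k\in\sigma\cap\N}\Qq_k$.

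As in \cite{RST}, $A\in\La(X)$ is \emph{diagonalizable} if $UAU^{-1}\in\Ac(E)$ for some invertible $U$, and $K_A$ is the infimum of $\|U\|\|U^{-1}\|$ over such $U$. The standard triangular truncations are
\[
\Tr_nS:=\sum_{1\le k\le j\le n}\Qq_kS\Pp_j .
\]

\begin{theorem}\label{symmetric}
Suppose that the unit ball of $\Ic$ is SOT-closed, and let $t:=\sup_n\|\Tr_n\|_{\La(\Ic)}$. Then $2t-1\le\tau\le2t+1$. If $t<\infty$, then
\begin{equation}\label{diagest}
\|f(B)S-Sf(A)\|_\Ic\le Ct^2K_AK_B\|f\|_{\Lip}\|BS-SA\|_\Ic
\end{equation}
for all Lipschitz $f:\C\to\C$, all diagonalizable $A$ and $B$, and all $S\in\La(X,Y)$ with $BS-SA\in\Ic$. If $t=\infty$, then no uniform estimate \eqref{comm} holds for $f=|\cdot|$ and real diagonal operators.
\end{theorem}

\begin{proof}
Put $S_n:=\sum_{j,k\le n}\Qq_kS\Pp_j$, so that $\|S_n\|_\Ic\le\|S\|_\Ic$. For a suitable order, $\Tr_nS=\frac12(1-\Delta^\prec)\ast S_n$. Hence $t\le\frac12(1+\tau)$.

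Conversely, fix a triangular matrix $\Delta^\prec$. Since $\Delta^\prec\ast S_n\to\Delta^\prec\ast S$ in the SOT, it suffices to consider $S=S_n$. Refine $\prec$ to a linear order on the $n$ columns and $n$ rows of $S$, and number them from $1$ to $2n$ in this order. Permute the two bases so that each column and each row moves to the position given by its number. This preserves norms in $\Ic$ and turns $\Delta^\prec\ast S$ into $S-2\Tr_{2n}S$. So $\tau\le2t+1$.

For diagonal $A$ and $B$, \eqref{diagest} now follows from Theorem \ref{complex} and Proposition \ref{outside}. In general, apply this case to $UAU^{-1}$, $VBV^{-1}$ and $VSU^{-1}$, where $U$ and $V$ diagonalize $A$ and $B$. The last claim is Proposition \ref{abs}.
\end{proof}

For instance, $t<\infty$ for $\Ic=\La(\ell_p,\ell_q)$ with $p<q$, by Bennett's theorem \cite{Bennett}. So the operator norm estimates of \cite{RST} for the absolute value extend to all Lipschitz functions.

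\subsection{Lorentz sequence spaces}

Let $1=w_1\ge w_2\ge\dots>0$, with $w_n\to0$ and $W(n):=w_1+\dots+w_n\to\infty$. The space $d(w,1)$ has norm $\|x\|=\sum_nw_nx_n^*$, where $x^*$ is the nonincreasing rearrangement of $|x|$.

Call $x$ \emph{flat of size $n$} if it has exactly $n$ nonzero coordinates, all of modulus $1$. Then $\|x\|=W(n)$. Summation by parts shows that the norm of an operator on $d(w,1)$ can be computed on flat vectors.

\begin{theorem}\label{lorentz}
Let $X=Y=d(w,1)$ and $\Ic=\La(X)$. Then $\tau<\infty$ if and only if
\[
\Gamma:=\sup_n\frac{nW(n)}{W(n^2)}<\infty .
\]
In that case, for all Lipschitz $f:\C\to\C$ and all diagonalizable $A$ and $B$,
\[
\|f(B)-f(A)\|\le C\Gamma^2K_AK_B\|f\|_{\Lip}\|B-A\| .
\]
\end{theorem}

\begin{proof}
Suppose that $\Gamma<\infty$. Fix a block system, a triangular matrix $\Delta=\Delta^\prec$, an operator $S$ with $\|S\|\le1$, and a flat vector $x$ of size $n$. Write $x=x_1+\dots+x_n$, where $x_i$ is a multiple of a basis vector in the range of $P_{j(i)}$ and $j(1)\preceq\dots\preceq j(n)$. Then
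\[
(\Delta\ast S)x=\sum_iU_iSx_i,\qquad U_i:=\sum_k\Delta_{j(i)k}Q_k .
\]
For each $k$ there is $\pi(k)\in\{0,\dots,n\}$ such that $\Delta_{j(i)k}=1$ exactly when $i\le\pi(k)$.

Let $m:=\lceil\sqrt n\,\rceil$. Split $\{1,\dots,n\}$ into at most $m$ intervals $I_l$ of length at most $m$, and put $R_l:=\sum_{\pi(k)\in I_l}Q_k$. The contraction $V_l:=(1-R_l)U_i$ is the same for all $i\in I_l$. Hence
\[
(\Delta\ast S)x=\sum_lV_lS\Big(\sum_{i\in I_l}x_i\Big)+\sum_l\sum_{i\in I_l}R_lU_iSx_i .
\]
The first sum has norm at most $mW(m)$. The second splits into at most $m$ sums, each containing at most one index $i_l$ from each $I_l$. With independent symmetric signs $\eps_l$, such a sum equals
\[
\E\Big(\sum_l\eps_lR_lU_{i_l}\Big)S\Big(\sum_l\eps_lx_{i_l}\Big),
\]
so it has norm at most $W(m)$. As $m^2\le4n$, the total is at most $2mW(m)\le2\Gamma W(m^2)\le8\Gamma W(n)$. Thus $\tau\le8\Gamma$, and Theorem \ref{symmetric} gives the Lipschitz estimate.

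Conversely, suppose that $\tau<\infty$. Choose $0=N_0<N_1<\dots$ with $W(N_k)\ge2W(N_{k-1})$, and let $y_k$ be the normalized indicator of $(N_{k-1},N_k]$. Since $\|x\|\ge\sum w_i|x_i|$,
\[
\tfrac12\sum|c_k|\le\Big\|\sum c_ky_k\Big\|\le\sum|c_k|.
\]
Fix $N$ and let $h_{kj}:=(k-j-\frac12)^{-1}$ for $j,k\le N$. Let $S$ send the $j$-th basis vector to $\sum_{k\le N}h_{kj}y_k$ for $j\le N$, and to $0$ for $j>N$.

By M.~Riesz's theorem, $h$ has norm at most $Cp^*$ on $\ell_p^N$ for $1<p\le2$. Let $x$ be flat of size $m$ and supported in $[1,N]$, and take $p^*=\log(e^2N/m)$. H\"older's inequality gives $\|hx\|_1\le Cm\log(e^2N/m)$. With the nondecreasing function $\omega(m):=m/W(m)$, it follows that
\[
\|S\|\le C\max_{m\le N}\omega(m)\log(e^2N/m).
\]
Take the supports of the $y_k$ as the blocks in $Y$. A triangular matrix then turns $h_{kj}$ into $|h_{kj}|$, and $\sum_{j,k}|h_{kj}|\ge cN\log N$. Testing on $\one_{[1,N]}$ we get, with $C_0=C\tau\ge1$,
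\[
\omega(N)\log N\le C_0\max_{m\le N}\omega(m)\log(e^2N/m).
\]
Let $\eps:=1/(2C_0)$ and $\log N>4C_0$. For $m>N^{1-\eps}$ we have $C_0\log(e^2N/m)<\log N$, so the maximum is attained at some $m\le N^{1-\eps}$. Hence $\omega(N)\le2C_0\,\omega(\lfloor N^{1-\eps}\rfloor)$. Iterating a fixed number of times shows that $\omega(n^2)/\omega(n)$ is bounded, that is, $\Gamma<\infty$.
\end{proof}

The condition holds for $w_n=(1+\log n)^{-a}$, $a>0$. It fails for $w_n=\exp(-\sqrt{\log n})$, and for $w_n=n^{-a}$ with $0<a\le1$.

\section{Lipschitz estimates on ideals of summing operators}

Let $1\le q\le p<\infty$. The \emph{weak $q$-norm} of a finite family $\{x_i\}\subset X$ is $\sup_{\|z\|_{X^*}\le1}(\sum_i|\langle x_i,z\rangle|^q)^{1/q}$. The norm $\pi_{p,q}(S)$ is the supremum of $(\sum_i\|Sx_i\|^p)^{1/p}$ over families of weak $q$-norm at most $1$. It defines the Banach ideal $\Pi_{p,q}(X,Y)$, whose unit ball is SOT-closed. We write $\Pi_2$ and $\pi_2$ when $p=q=2$.

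\begin{theorem}\label{summing}
Let $r,s\in[1,\infty]$.
\begin{enumerate}
\item If $r^*<q\le p<s$, then $\tau<\infty$ for $\Pi_{p,q}(\ell_r,\ell_s)$.
\item For $\Pi_2(\ell_r,\ell_s)$ one has $\tau<\infty$ if and only if $r,s\le2$ or $r,s>2$.
\end{enumerate}
Whenever $\tau<\infty$, every Lipschitz function satisfies \eqref{diagest} in the corresponding ideal.
\end{theorem}

By Theorem \ref{symmetric} it suffices to work with $\ell_r^n$ and $\ell_s^n$, uniformly in $n$. In this section constants may depend on $p,q,r,s$. Part (1) uses the method of Christ and Kiselev \cite{CK} twice, the first time in the variational form of \cite{OSTTW}.

\begin{proof}[Proof of Theorem \ref{summing}(1)]
For $v\in\C^n$ and an interval $I\subseteq[0,n]$, let $v^I$ be the vector with coordinates $|I\cap[j-1,j]|\,v_j$. Given $u\in[1,\infty)$ and $v\neq0$, let $m_v$ be the measure with density $|v_j|^u$ on $[j-1,j]$. Bisect $[0,n]$ repeatedly into intervals of equal $m_v$-measure, and let $\Dc_l(v)$ be the $2^l$ intervals of generation $l$. Then $\|v^I\|_u\le2^{-l/u}\|v\|_u$ for $I\in\Dc_l(v)$.

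Let $\{x_i\}\subset\ell_r^n$ have weak $q$-norm at most $1$, and for each $i$ let $\mathcal J_i$ be a finite family of disjoint intervals. We claim that $\{x_i^I\}_{i,\,I\in\mathcal J_i}$ has weak $q$-norm at most $C$.

To see this, let $\|z\|_{r^*}=1$ and form $\Dc_l(z)$ with $u=r^*$. Up to an $m_z$-null set, an interval $I$ is the union of the maximal intervals of this system contained in it. There are at most two of these in each generation. Since $\langle x_i^I,z\rangle=\langle x_i,z^I\rangle$, Minkowski's inequality gives
\[
\Big(\sum_i\sum_{I\in\mathcal J_i}|\langle x_i^I,z\rangle|^q\Big)^{1/q}\le2\sum_{l\ge0}\Big(\sum_{I\in\Dc_l(z)}\sum_i|\langle x_i,z^I\rangle|^q\Big)^{1/q}\le2\sum_{l\ge0}2^{l/q-l/r^*}.
\]
The series converges because $r^*<q$, which proves the claim.

Now let $y_i\in\ell^n_{s^*}$ be nonzero with $\sum_i\|y_i\|^{p^*}\le1$, and form $\Dc_l(y_i)$ with $u=s^*$. Write $I_-$ and $I_+$ for the left and right children of $I$. The rectangles $I_-\times I_+$ tile $\{(a,b):0\le a<b\le n\}$, up to a null set for $\mathrm da\ud m_{y_i}(b)$. Put $S':=\sum_{j<k}\Qq_kS\Pp_j+\frac12\sum_j\Qq_jS\Pp_j$. Then
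\[
\sum_i\langle S'x_i,y_i\rangle=\sum_{l\ge0}\sum_i\sum_{I\in\Dc_l(y_i)}\langle Sx_i^{I_-},y_i^{I_+}\rangle .
\]
By H\"older's inequality and the claim, the $l$-th term is at most $C\pi_{p,q}(S)2^{l/p^*-l/s^*}$ in modulus. These terms are summable because $p<s$. So $\pi_{p,q}(S')\le C\pi_{p,q}(S)$. Passing to the diagonal of $S$ is contractive, by averaging over signs. Hence $\Tr_nS=S-S'+\frac12\sum_j\Qq_jS\Pp_j$ satisfies the required bound.
\end{proof}

For part (2) we use three standard facts. In finite dimensions, $\Pi_2(Y,X)$ is the dual of $\Pi_2(X,Y)$ under the trace pairing. Each $S\in\Pi_2$ factors through a Hilbert space as $S=VH$ with $\|V\|\le1$ and $\pi_2(H)=\pi_2(S)$. Between Hilbert spaces, $\pi_2$ is the Hilbert--Schmidt norm. See \cite{DJT} for all three.

We also use Maurey's factorization theorem \cite{Maurey}. For $s\le2$, an operator $V$ from a Hilbert space into $\ell_s^n$ can be written as $\Lambda V_0$, where $\Lambda:\ell_2^n\to\ell_s^n$ is a diagonal contraction and $\|V_0\|\le C\|V\|$.

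\begin{proof}[Proof of Theorem \ref{summing}(2)]
The case $r,s>2$ is contained in (1).

Let $r,s\le2$, and let $S\in\Pi_2(\ell_r^n,\ell_s^n)$ and $R\in\Pi_2(\ell_s^n,\ell_r^n)$ have norm $1$. Write $S=\Lambda V_0H$ and $R=\Lambda'V_0'H'$ as above. For every matrix $M$,
\[
\tr\big(R\,(M\ast S)\big)=\tr\big((V_0'H'\Lambda)\,(M\ast(V_0H\Lambda'))\big).
\]
The operators $V_0'H'\Lambda$ and $V_0H\Lambda'$ act on $\ell_2^n$ and have Hilbert--Schmidt norm at most $C$. Hence $\|M\|\le C\max|m_{jk}|$.

By trace duality, it remains to show that $\tau=\infty$ if $r>2\ge s$. Let $N=2^n$, and index the coordinates of $\ell_r^N$ and $\ell_s^N$ by the subsets $\alpha$ of $\{1,\dots,n\}$. For $x\in\{-1,1\}^n$ put $x^\alpha:=\prod_{k\in\alpha}x_k$ and $v_x:=(x^\alpha)_\alpha$. For a function $\phi=\sum\hat\phi(\alpha)x^\alpha$ on the cube, let $S_\phi$ be the matrix $\{\hat\phi(\alpha\triangle\alpha')\}$. Then $S_\phi v_x=\phi(x)v_x$, and $S_\phi$ has norm $\|\phi\|_\infty$ on $\ell_2^N$. The identity $\ell_r^N\to\ell_2^N$ has $2$-summing norm at most $N^{1/2}$, and the identity $\ell_2^N\to\ell_s^N$ has norm $N^{1/s-1/2}$. Therefore
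\begin{equation}\label{upper}
\pi_2(S_\phi)\le N^{1/s}\|\phi\|_\infty .
\end{equation}

Consider the Riesz products $\rho_n(x):=\prod_{k\le n}(1+\delta_kx_k)$, where $\delta_k=\frac12k^{-1/2}$. We claim that, uniformly in $n$,
\begin{equation}\label{restriction}
\E\,\rho_n(x)|\langle v_x,z\rangle|^2\le C\|z\|_{r^*}^2 .
\end{equation}
We may assume that $r<\infty$, since $\|z\|_{r^*}\le\|z\|_1$. The left-hand side is the quadratic form of $S_{\rho_n}$, which is the tensor product of the positive definite matrices $\left(\begin{smallmatrix}1&\delta_k\\ \delta_k&1\end{smallmatrix}\right)$. The norm of such a matrix from $\ell_{r^*}^2$ to $\ell_r^2$ is
\[
\sup_{0\le a\le1}\frac{1+a^2+2\delta_ka}{(1+a^{r^*})^{2/r^*}}\le\sup_{0\le a\le1}\frac{1+a^{r^*}+2\delta_ka}{1+\frac2{r^*}a^{r^*}}\le1+C\delta_k^r,
\]
by Young's inequality and $r^*<2$. As $r^*\le r$, Minkowski's inequality bounds the norm of the tensor product by the product of the norms. Since $\sum\delta_k^r<\infty$, \eqref{restriction} follows. Testing $\pi_2$ on the vectors $(\rho_n(x)/N)^{1/2}v_x$ now gives
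\begin{equation}\label{lower}
N^{1/s}\big(\E\,\rho_n|\phi|^2\big)^{1/2}\le C\pi_2(S_\phi).
\end{equation}

For signs $\eps_1,\dots,\eps_n$ let $M$ have entries $\eps_{\max(\alpha\triangle\alpha')}$ off the diagonal and $1$ on it. This is a tree matrix: split the indices according to membership of $n,n-1,\dots,1$, and finally separate column $\alpha$ from row $\alpha$. Moreover $M\ast S_\phi=S_{T_\eps\phi}$, where $T_\eps:=\E+\sum_k\eps_kD_k$. By \eqref{lower}, Theorem \ref{main} and \eqref{upper},
\[
|\E\,\phi\,T_\eps\rho_n|=|\E\,\rho_nT_\eps\phi|\le C\tau^2\|\phi\|_\infty .
\]
If $\tau<\infty$, the sums $\sum_{k\le n}\eps_k(\rho_k-\rho_{k-1})$ are therefore bounded in $L_1(\{-1,1\}^\N)$, uniformly in $n$ and the signs. As $L_1$ does not contain $c_0$, the Bessaga--Pe\l czy\'nski theorem shows that $\rho_n$ converges in $L_1$. This is impossible, because $\E\rho_n=1$ while $\sum\delta_k^2=\infty$ forces $\E\sqrt{\rho_n}\to0$.
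\end{proof}

\section{Matrix estimates}

The results above apply to finite-dimensional spaces, with constants that do not depend on the dimension. We now use matrices to show that the square in \eqref{mainineq} is needed.

\begin{theorem}\label{sharp}
Let $n\in\N$ and $N=2^n$, and let $E,F$ be the coordinate spectral measures on $\ell_\infty^N$ and $\ell_1^N$. There are a Banach ideal norm on $\La(\ell_\infty^N,\ell_1^N)$ and a real function $f$ with $\|f\|_{\Lip}\le1$ such that
\[
L(|\cdot|)\le\sqrt n\qquad\text{and}\qquad L(f)\ge cn .
\]
\end{theorem}

Identify the two spaces with $L_\infty(\Omega)$ and $L_1(\Omega)$, where $\Omega=\{-1,1\}^n$, and write $\|\cdot\|_0$ for the operator norm. An operator $S$ has a kernel $\sigma$, with $(Sa)(y)=\E_x\sigma(x,y)a(x)$, and $\|S\|_0\le\E|\sigma|$. The triangular matrices are the functions $\sgn(h(y)-g(x))$, where $g,h:\Omega\to\R$ have disjoint ranges. Put
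\[
S_0:=\sum_{k=1}^n(-1)^kD_k .
\]
This is a contraction on $L_2(\Omega)$, so $\|S_0\|_0\le1$. The kernel of each $\E_k$ is nonnegative with mean $1$, so the kernel $\sigma_0$ of $S_0$ satisfies $\E|\sigma_0|\le2n$.

The next lemma is a martingale transform bound for the summation operator. Such bounds were studied by Wenzel \cite{Wenzel}, and bounds of order $\sqrt n$ for operators from $\ell_1^N$ to $\ell_\infty^N$ are the basis of \cite{LvN}. We claim no novelty for it, but include a proof.

\begin{lemma}\label{root}
$\|\Delta\ast S_0\|_0\le C\sqrt n$ for every triangular matrix $\Delta$.
\end{lemma}

\begin{proof}
Call $\rho:\Omega\times\R\to[0,\infty)$ \emph{admissible} if each $\rho(x,\cdot)$ is continuous and compactly supported, with integral at most $1$. Put $R(x,t):=\int_{-\infty}^t\rho(x,u)\ud u$ and $H_\rho:=S_0R$, where $S_0$ acts in the variable $x$. We first show that
\begin{equation}\label{energy}
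\E\int H_\rho^2\,\rho\ud t\le4n .
\end{equation}

Let $d_k:=D_kR$. Then $|d_k|\le1$, and the $t$-derivative $d_k'=D_k\rho$ satisfies $\int|d_k'|\ud t\le2$. For $j<k$ we have $\E\,d_jd_k\rho=\E\,d_jd_k\E_k\rho=\E\,d_jd_kd_k'$, because $\E_{k-1}d_k=0$. Integration by parts gives
\[
\E\int d_jd_k\rho\ud t=\tfrac12\E\,d_j(\infty)d_k(\infty)^2-\tfrac12\E\int d_j'd_k^2\ud t .
\]
For every $t\in\R\cup\{\infty\}$ we have $\E_j\sum_{k>j}d_k^2\le\E_jR^2\le1$. Hence $\sum_{k>j}|\E\int d_jd_k\rho\ud t|\le\frac32$. Also $\E\int d_k^2\rho\ud t\le1$. Expanding $H_\rho^2$ proves \eqref{energy}.

Since $\|S_0\|_0\le1$, the lemma will follow from a bound $C\sqrt n$ for
\[
\Theta:=\E\,\sigma_0(x,y)a(x)b(y)\one_{\{g(x)<h(y)\}},
\]
where $0\le a,b\le1$ and $g,h$ have disjoint ranges. Let $\eta$ be a continuous probability density supported very close to $0$. Put $\rho_1(x,t):=a(x)\eta(t-g(x))$ and $\rho_2(y,t):=b(y)\eta(t-h(y))$. Then $\Theta=\E\int H_{\rho_1}\rho_2\ud t$. With $\rho:=\frac12(\rho_1+\rho_2)$ we have $H_{\rho_1}=2H_\rho-H_{\rho_2}$ and $\rho_2\le2\rho$. By \eqref{energy} and the Cauchy--Schwarz inequality,
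\[
|\Theta|\le4\,\E\int|H_\rho|\rho\ud t+\E\int|H_{\rho_2}|\rho_2\ud t\le10\sqrt n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Define
\[
\|S\|_\Ic:=\sup_{m\ge0}\ \sup_{\Delta_1,\dots,\Delta_m}n^{-m/2}\|(\Delta_1\cdots\Delta_m)\ast S\|_0,
\]
where the $\Delta_i$ are triangular matrices. Then $\|S\|_0\le\|S\|_\Ic\le\E|\sigma|$, with equality for operators of rank one.

We check the ideal property. A contraction on $\ell_1^N$ is a convex combination of maps $R$ which send each basis vector $e_y$ to $c_ye_{\pi(y)}$, with $|c_y|\le1$ and $\pi:\Omega\to\Omega$. For such $R$ we have $\Delta\ast(RS)=R(\Delta'\ast S)$, where $\Delta'$ is obtained from $\Delta$ by replacing $h$ with $h\circ\pi$. Hence $\|RS\|_\Ic\le\|S\|_\Ic$. Contractions on $\ell_\infty^N$ are handled by transposition. So $\|\cdot\|_\Ic$ is a Banach ideal norm. By construction, $L(|\cdot|)=\tau\le\sqrt n$.

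Next, $\|S_0\|_\Ic\le C$. Indeed, the term $m=0$ is at most $1$, the term $m=1$ is bounded by Lemma \ref{root}, and the terms $m\ge2$ are at most $\E|\sigma_0|/n\le2$.

Let $\kappa(x,y)\in\{0,\dots,n\}$ be the length of the common initial segment of $x$ and $y$. Then $M:=(-1)^\kappa$ is a tree matrix. Put $\phi_k:=(-1)^k\E(M\mid\kappa\ge k)$. We have $\phi_n=1$ and $\phi_{k-1}=\frac12(1-\phi_k)$, so all $\phi_k$ lie in $[0,1]$. The kernel of $\E_k$ is $2^k\one_{\{\kappa\ge k\}}$, and therefore
\[
\|M\ast S_0\|_\Ic\ge\E\,M\sigma_0=\sum_{k=1}^n(\phi_k+\phi_{k-1})=\sum_{k=1}^n\frac{1+\phi_k}2\ge\frac n2 .
\]
Thus $\beta\ge cn$, and Theorem \ref{main} provides the function $f$.
\end{proof}

\end{document}
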